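\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbf r}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Wong--Zakai Approximations of Reflected SDEs in Planar Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Wong--Zakai theorem for elliptic SDEs with normal reflection holds in a bounded planar Lipschitz domain if and only if the normal is continuous almost everywhere. When the Lipschitz constant is less than one, the approximations always converge strongly, but the limit is reflected in an explicit direction which is in general oblique. This happens even for Brownian motion and for arbitrarily small Lipschitz constants.
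\end{abstract}

\section{Introduction}

Let $D$ be a bounded Lipschitz domain, with inward unit normal $\nu$ defined almost everywhere on $\partial D$, and let $W$ be an $m$-dimensional Brownian motion. We study the normally reflected Stratonovich equation
\begin{equation}\label{sde}
\left\{\begin{array}{l}
dX(t)=\sigma(X(t))\circ dW(t)+b(X(t))\,dt+dL(t),\\
X(0)=x_0,\quad X(t)\in\bar D,\\
L(t)=\int_0^t 1_{\partial D}(X(s))\,\nu(X(s))\,d|L|(s),
\end{array}\right.
\end{equation}
where $|L|$ is the total variation of $L$.

Tanaka \cite{T} solved this equation in convex domains. Lions and Sznitman \cite{LS} and Saisho \cite{S} treated domains with a uniform exterior sphere condition. For Lipschitz domains the classical results concern Brownian motion. Bass and Hsu \cite{BH} showed that reflected Brownian motion solves \eqref{sde} with $\sigma=I$ and $b=0$. Uniqueness in law was studied in \cite{B,BBC}. Bass, Burdzy and Chen \cite{BBC} proved pathwise uniqueness in planar domains with Lipschitz constant less than one.

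The Wong--Zakai approximation replaces $W$ by its dyadic polygonal interpolation $W^n$:
\begin{equation}\label{ode}
\left\{\begin{array}{l}
\dot X^n=\sigma(X^n)\dot W^n+b(X^n)+\dot L^n,\\
X^n(0)=x_0,\quad X^n(t)\in\bar D,\\
\dot L^n\in N(X^n),\quad \dot L^n\cdot\dot X^n=0.
\end{array}\right.
\end{equation}
Here $N$ is the cone of inward normals. The last identity says that the boundary is frictionless; under the exterior sphere condition it is automatic. Pettersson \cite{P} proved convergence in convex domains. In the Lions--Sznitman setting, Evans and Stroock \cite{ES} proved convergence in law, and Zhang \cite{Z} and Aida and Sasaki \cite{AS} proved strong convergence. Extensions to Saisho's domains are in \cite{A,Sl}. All of these results need exterior spheres, which excludes even one re-entrant corner, as well as general $C^1$ domains.

We ask what happens without this condition, and answer the question for elliptic equations in the plane. The Wong--Zakai theorem holds exactly when $\nu$ is continuous almost everywhere (Theorem \ref{crit}). The obstruction is a second correction term, which lives on the boundary and is present even for additive noise. We compute it in Theorem \ref{main}, where we also prove strong convergence in every domain with Lipschitz constant less than one. The mechanism is static friction. A polygonal path has to slide along the boundary, and arbitrarily small facets can stop it, however little of the length they occupy. The force that holds it has a tangential part, whose average survives in the limit.

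The main estimate, Lemma \ref{bad}, says that the approximations seldom visit a part of the boundary of small length. Its test function comes from the proof of the F.~and M.~Riesz theorem. We then average by the usual method of correctors; see \cite{CK} for oblique reflection obtained by averaging a prescribed boundary law. Uniqueness of the limit uses a conformal map to vertical reflection, as in Burdzy and Marshall \cite{BM} (see also \cite{BCMR}). Pathwise uniqueness extends the theorem of \cite{BBC} to multiplicative noise and to our measurable oblique reflection. It combines their idea that solutions stay ordered with the one-dimensional device of taking the maximum of two solutions \cite{LG}.

Section 2 contains the definitions and the statements, and Section 3 the proofs.

\section{Framework and the main results}

From now on $D\subset\R^2=\mathbb C$ is a bounded Lipschitz domain. Thus near each boundary point, after a rotation, $D=\{x_2>f(x_1)\}$ with $f$ Lipschitz. We say that $D$ \emph{has constant $M$} if all these functions can be chosen $M$-Lipschitz. The length of $A\subset\partial D$ is $|A|$, and ``a.e.'' on $\partial D$ refers to length. Put $d(x)=\dist(x,\partial D)$. Where $f'$ exists, let $\tau=(1,f')/\sqrt{1+f'^2}$ and $\nu=i\tau$.

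For $z\in\partial D$, let $N(z)$ be the convex cone generated by the limits of $\nu(z_j)$ as $z_j\to z$, and put $N=\{0\}$ in $D$. This is Clarke's normal cone \cite{C}, oriented inward. It has closed graph and opening less than $\pi$, and it contains all inward proximal normals. It does not change if the $z_j$ must avoid a null set. Where $\nu(z)$ exists, define $\alpha(z),\beta(z)\ge0$ by
\begin{equation}\label{cone}
N(z)=\{te^{i\theta}\nu(z):\ t\ge0,\ -\beta(z)\le\theta\le\alpha(z)\}.
\end{equation}
The normal is continuous at $z$ exactly when $\alpha(z)=\beta(z)=0$.

Throughout, $\sigma:\R^2\to\R^2\otimes\R^m$, its derivative and $b:\R^2\to\R^2$ are bounded and Lipschitz, and $a=\sigma\sigma^*$ is uniformly positive definite. Let $\hat b=b+\frac12\sum_j(\sigma_j\cdot\nabla)\sigma_j$, where $\sigma_j$ are the columns of $\sigma$. Put $h=2^{-n}$ and $t_k=kh$, and let $W^n$ interpolate $W$ linearly between the times $t_k$.

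\begin{definition}
A Wong--Zakai approximation is a pair $(X^n,L^n)$ of absolutely continuous processes, with $L^n(0)=0$, which satisfies \eqref{ode} at almost every time and whose restriction to $[0,t_k]$ is a measurable function of $W(t_1),\dots,W(t_k)$, for every $k$.
\end{definition}

Such pairs exist by Lemma \ref{exist}. They need not be unique, and we allow any choice.

\begin{definition}\label{sol}
A reflection field is a bounded Borel function $\gamma$ on $\partial D$ with $\gamma\in N$ and $\gamma\cdot\nu=1$ a.e. A solution of $(E_\gamma)$ is a continuous adapted $\bar D\times\R^2$-valued process $(X,L)$, on a filtered space with a Brownian motion $W$, such that $L$ has locally bounded variation and
\begin{itemize}
\item[(i)] $X(t)=x_0+\int_0^t\sigma(X)\,dW+\int_0^t\hat b(X)\,ds+L(t)$;
\item[(ii)] $\int 1_{\partial D}(X)\,dt=0$ and $\int 1_D(X)\,d|L|=0$;
\item[(iii)] $\int 1_A(X)\,d|L|=0$ a.s., for each Borel set $A\subset\partial D$ with $|A|=0$;
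\item[(iv)] $dL=|\gamma(X)|^{-1}\gamma(X)\,d|L|$.
\end{itemize}
By a solution of \eqref{sde} we mean a solution of $(E_\nu)$.
\end{definition}

By (i) and (ii), $L=\int 1_{\partial D}(X)\,dX$, so the law of $X$ determines that of $(X,L)$. We identify the limit of $X^n$ under the following condition.
\begin{itemize}
\item[\bf(A)] $\alpha+\beta\le\pi/2$ a.e.\ on $\partial D$.
\end{itemize}
It holds if $D$ has constant $1$. It also holds, whatever the constant, if $\nu$ is continuous a.e.

Consider the chain $y\mapsto(y-\zeta)^+$ on $[0,\infty)$, with independent standard normal steps $\zeta$. It reaches $0$ from every point. Hence it has, up to a factor, exactly one invariant Radon measure $\Pi$, the occupation measure of an excursion from $0$ \cite[Ch.~10]{MT}. By time reversal $\Pi$ is the renewal measure of the ladder heights of the Gaussian walk, so $\Pi([0,y])\le C(1+y)$. Let $U(t)=\int(t-y)^+\Pi(dy)$. For $v\in\R^2$ put $\eta=-v\cdot\nu(z)$ and
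\[
\rr(z,v)=\begin{cases}-v/\eta&\text{if }-v\in N(z)\text{ and }\eta>0,\\ \nu(z)&\text{otherwise.}\end{cases}
\]
Taking $v=\sigma(z)w$ with $w$ standard normal in $\R^m$, and $s=|\sigma^*(z)\nu(z)|$, define
\begin{equation}\label{gamma}
\gamma_*(z)=\frac{E[U(\eta/s)\,\rr(z,v)]}{E[U(\eta/s)]}.
\end{equation}
This is a reflection field. For $\sigma=I$, integrating out the tangential component of $v$ gives, under (A),
\begin{equation}\label{Phi}
\gamma_*=\nu-\big(\Phi(\alpha)-\Phi(\beta)\big)\tau,\qquad
\Phi(\theta)=\frac{E\big[U(\zeta)\zeta^{-1}(1-e^{-\zeta^2\tan^2\theta/2})\big]}{\sqrt{2\pi}\,E[U(\zeta)]}.
\end{equation}
The function $\Phi$ is strictly increasing on $[0,\pi/2]$. We can now state the results.

\begin{theorem}\label{main}
Assume (A).

(a) Equation $(E_{\gamma_*})$ has a solution $(X,L)$, unique in law. Every sequence of Wong--Zakai approximations converges to it in law, for the topology of locally uniform convergence.

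(b) If $D$ has constant $M<1$, the solution is strong and pathwise unique, and for all $p,T>0$,
\[
\lim_{n\to\infty}E\Big[\sup_{0\le t\le T}|X^n(t)-X(t)|^p\Big]=0.
\]
\end{theorem}

\begin{theorem}\label{crit}
For an arbitrary bounded planar Lipschitz domain the following are equivalent.

(a) The normal is continuous a.e.

(b) For all $\sigma,b,x_0$ as above and every sequence of Wong--Zakai approximations, $X^n$ converges in law to a solution of \eqref{sde}.
\end{theorem}

In particular, the approximations converge to the solution of \eqref{sde} strongly in every bounded planar $C^1$ domain, and in law in every polygon. On the other hand:

\begin{corollary}\label{cor}
Let $\sigma=I$ and $b=0$. Under (A), the limit is reflected Brownian motion if and only if $\alpha=\beta$ a.e. For every $M\in(0,1)$ there is a domain with constant $M$ in which $X^n$ converges strongly to a process that is not reflected Brownian motion. In fact, for a Baire-generic $M$-Lipschitz function $f$ on $[0,1]$, the field $\gamma_*$ is oblique at almost every point of the graph of $f$.
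\end{corollary}

Taking the product with a cube gives a counterexample in every higher dimension. When (A) fails we prove tightness and Theorem \ref{crit}, but we do not describe all limit points.

\section{The proof of the main results}

Fix an integer $T$. Constants $c,C>0$ do not depend on $n$, and sums over $k$ run over $0\le k<T/h$. We use three elementary facts.

\begin{itemize}
\item[(F1)] If $Y$ is a Lipschitz curve in $\bar D$ and $|A|=0$, then $\dot Y=0$ a.e.\ on $\{Y\in A\}$. So at almost every time with $Y\in\partial D$ and $\dot Y\ne0$, the tangent $\tau(Y)$ exists and is parallel to $\dot Y$.
\item[(F2)] If $Y$ runs along a graph piece of $\partial D$ from abscissa $u_1$ to $u_2>u_1$, then $\int1_E(Y_1)\dot Y_1\,dt=|E|$ for Borel $E\subset(u_1,u_2)$. So on each subset of positive length of the arc crossed, $\dot Y$ is a positive multiple of $\tau$ for a positive amount of time. The same holds in the other direction.
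\item[(F3)] The condition $dL/d|L|\in N(X)$ is preserved under uniform convergence of $X$ and $L$ with bounded variations, since $N$ has closed graph and its values are convex cones of opening less than $\pi$.
\end{itemize}

\subsection{Existence and tightness of the approximations}

\begin{lemma}\label{exist}
Wong--Zakai approximations exist.
\end{lemma}

\begin{proof}
By the measurable selection theorem it suffices to solve, on one step,
\[
\dot X-V(X)\in N(X),\qquad (\dot X-V(X))\cdot\dot X=0,
\]
where $V$ is a bounded continuous field. We use Moreau's scheme: $x_{j+1}$ is a point of $\bar D$ nearest to $x_j+\delta V(x_j)$. As $\delta\to0$, a subsequence of the polygons converges to a Lipschitz curve $X$ on $[0,\infty)$ with $\dot X-V\in N(X)$ and $|\dot X-V|\le|V|$. The last inequality reads $|\dot X|^2\le2V\cdot\dot X$.

Suppose that $z=X(t)\in\partial D$ has a tangent and that $\dot X(t)\neq0$ is parallel to it. We claim that $V(z)\cdot\nu(z)\le0$. Since $\tau(z)\cdot(X-z)$ changes sign at $t$, there are indices $j$ with $j\delta\to t$ and $|\tau(z)\cdot(x_j-z)|\le C\delta$. As $x_j\in\bar D$, we have $\nu(z)\cdot(x_j-z)\ge-o(\delta)$. If $V(z)\cdot\nu(z)>0$, the following iterates stay for a fixed time in a cone with vertex $z$ inside $D$, and no projection occurs. Then $\dot X(t)=V(z)$, which is not tangent. This proves the claim.

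Now change time, with $dt'/dt=|\dot X|^2/(V\cdot\dot X)\in(0,2]$ where $\dot X\ne0$, and $dt'/dt=1$ elsewhere. By (F1), the new velocity is $V$ in $D$, and is $0$ or $V-(V\cdot\nu)\nu$ on $\partial D$. By the claim, the new curve is a solution. If the new clock has finite range, then $X(t)$ has a limit $x_*$ as $t\to\infty$. Applying (F3) to $X(t+\cdot)$ gives $-V(x_*)\in N(x_*)$, so the solution can be continued as a constant.
\end{proof}

\begin{lemma}\label{geo}
(a) A Lipschitz curve $Y$ in $\bar D$ with $\dot Y\in N(Y)$ a.e.\ is constant.

(b) There is $\phi\in C_c^\infty(\R^2)$ with $\nabla\phi(z)\cdot v\ge|v|$ for all $z\in\partial D$ and $v\in N(z)$.
\end{lemma}

\begin{proof}
Every open arc contains a set of positive length on which $-\tau\notin N$: where $f'$ is close to its essential supremum over the arc, $\alpha<\pi/2$. Likewise it contains such a set on which $\tau\notin N$. A nonconstant curve as in (a) lies in $\partial D$, so (F2) proves (a).

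If (b) fails, the Hahn--Banach theorem gives a probability measure on the compact set $\{(z,v):v\in N(z),|v|=1\}$ which annihilates all functions $\nabla\phi(z)\cdot v$. Integrating out $v$ gives a nonzero divergence-free vector measure $\mu$ on $\partial D$ with direction in $N$. Then $\mu=\nabla^\perp u$, where $u\in BV_{loc}$ is locally constant off $\partial D$. So on each boundary curve $\mu$ is a constant multiple of $\tau$ times length. Hence on some boundary curve $\tau\in N$ a.e.\ or $-\tau\in N$ a.e., a contradiction.
\end{proof}

Write $X_k=X^n(t_k)$ and $E_k=E[\,\cdot\,|\mathcal F_{t_k}]$, and let $\Delta_k$ denote an increment over $[t_k,t_{k+1}]$. Put
\[
w_k=\frac{\Delta_kW}{\sqrt h},\quad l_k=\frac{\Delta_kL^n}{\sqrt h},\quad \bar l_k=\frac{\Delta_k|L^n|}{\sqrt h},\quad Y_k=\frac{d(X_k)}{\sqrt h}.
\]
By \eqref{ode}, $|\dot X^n|^2+|\dot L^n|^2=|\sigma\dot W^n+b|^2$. So $X^n$ moves at most $C\sqrt h(1+|w_k|)$ during step $k$, and
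\begin{gather}
\bar l_k\le C(1+|w_k|)\,1_{\{Y_k\le C(1+|w_k|)\}},\label{push}\\
X_{k+1}-X_k=\sqrt h\,(\sigma(X_k)w_k+l_k)+O\big(h(1+|w_k|^2)\big).\label{step}
\end{gather}

\begin{lemma}\label{layer}
We have $E|L^n|(T)\le C$, and $\sqrt h\,E\,\#\{k:Y_k\le y\}\le Cy$ for $y\ge1$. Consequently, for $S\geq1$,
\begin{equation}\label{tail}
\sqrt h\,E\sum_k(Y_k+S)^{-2}\le C/S.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{geo}(b) gives
\[
\Delta_k|L^n|\le\phi(X_{k+1})-\phi(X_k)-\nabla\phi(X_k)\cdot\sigma(X_k)\Delta_kW+Ch(1+|w_k|^2),
\]
and the first bound follows by summation.

Put $r=y\sqrt h$ and $J=\lceil y^2\rceil$. We may assume $r\le r_0$ for a small constant $r_0$, as the second bound is trivial otherwise. Let $\Lambda_k=|L^n|(t_{k+J})-|L^n|(t_k)$. If $d(X_k)\le r$, ellipticity and the exterior cone give
\[
E_k\dist\big(X_k+\sigma(X_k)(W(t_{k+J})-W(t_k)),\bar D\big)\ge cr.
\]
By \eqref{step}, $E_k\max_{j\le J}|X_{k+j}-X_k|\le Cr+E_k\Lambda_k$. By the Burkholder--Davis--Gundy inequality, freezing $\sigma$ at $X_k$ during these $J$ steps causes a mean error of at most $Cr(r+E_k\Lambda_k)$. Since $X_{k+J}\in\bar D$, we get $cr\le(1+Cr)E_k\Lambda_k+Cr^2$. Thus $E_k\Lambda_k\ge cr$. Finally $\sum_kE\Lambda_k\le JE|L^n|(T+1)\le Cy^2$, which gives the second bound.
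\end{proof}

\begin{lemma}\label{tight}
The sequence $(X^n,L^n,W)$ is tight. Every limit point satisfies (i) and (ii) of Definition \ref{sol}, the condition $dL/d|L|\in N(X)$, and
\begin{equation}\label{occ}
E\int_0^T1_{\{d(X)<r\}}\,dt\le Cr,\qquad r>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $I^n=X^n-x_0-L^n$. Expanding $\sigma$ over one step gives
\begin{align*}
\Delta_kI^n={}&\sigma(X_k)\Delta_kW+hb(X_k)+\frac h2\sum_{i,j}(\sigma_i\cdot\nabla)\sigma_j(X_k)w_k^iw_k^j\\
&+O\Big(\sqrt h(1+|w_k|)\big(\Delta_k|L^n|+h(1+|w_k|^2)\big)\Big).
\end{align*}
By Lemma \ref{layer} the sum of the errors tends to $0$ in probability. The martingale with increments proportional to $h(w_k^iw_k^j-\delta_{ij})$ also tends to $0$. Thus $I^n$ differs by a uniformly vanishing term from the Euler sums of $\int\sigma(X^n)dW+\int\hat b(X^n)dt$, and is tight.

When $I^n$ ranges over a compact subset of $C[0,T]$, the functions $|L^n|$ are equicontinuous. Otherwise there are paths along which $|L^n|$ grows by a fixed $\eps$ on intervals of vanishing length. Parametrize them by $|L^n|$ and pass to the limit. By (F3) we obtain a curve with $\dot Y\in N(Y)$, along which $\phi$ grows by at least $\eps$. This contradicts Lemma \ref{geo}(a), and tightness follows.

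Equation (i) follows from the convergence theorem for stochastic integrals \cite[Theorem 2.2]{KP}. The other assertions follow from (F3) and Lemma \ref{layer}.
\end{proof}

\subsection{Small parts of the boundary are seldom visited}

We use isothermal coordinates \cite[Ch.~15]{AIM}. There is an orientation-preserving $C^2$ diffeomorphism $\Psi$ of the plane with
\[
D\Psi\,a\,D\Psi^*=\rho^2I\quad\text{near }\bar D,\qquad\rho>0.
\]
Let $C(\mu)=\{x:x_2\ge\mu|x_1|\}$. Fix $z_0\in\partial D$, use graph coordinates there, and let $M$ be any number larger than the Lipschitz constant of $f$. Rotate $\Psi$ so that $A_0=D\Psi(z_0)$ maps $(0,1)$ to a positive multiple of $i$. The sectors
\[
\Gamma=A_0C(1/M),\qquad\Gamma^*=A_0C(M)
\]
contain $i$ in their interiors. Let $2\theta_0<\pi$ and $2\theta_*<\pi$ be their openings.

Near $z_0$ the map $A_0^{-1}\Psi$ is $C^1$-close to a translation. So for every sufficiently small disc $B$ centred at $\Psi(z_0)$ there is a domain $\Omega$ above a Lipschitz graph over $\R$ such that
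\[
\Omega\cap4B=\Psi(D)\cap4B,\qquad\bar\Omega+\Gamma^*\subset\bar\Omega,
\]
and $D\Psi(x)N(x')\subset\Gamma$ whenever $\Psi(x),\Psi(x')\in4B$. We call $(B,\Omega)$ a \emph{chart}. By the F.~and M.~Riesz theorem, harmonic measure and length have the same null sets in a planar Lipschitz domain \cite{GM}.

Let $K\subset\partial D$ be compact and $R\ge1$. A step $k$ with $Y_k\le R$ is called \emph{good} if $\dist(X_k,K)\le(R+1)\sqrt h$, and \emph{bad} otherwise.

\begin{lemma}\label{bad}
There is a function $\epsilon_R$, with $\epsilon_R(t)\to0$ as $t\to0$, such that for every $K$,
\[
\limsup_{n\to\infty}\sqrt h\,E\,\#\{\text{bad steps}\}\le\epsilon_R(|\partial D\setminus K|).
\]
\end{lemma}

\begin{proof}
Put $Z_k=\Psi(X_k)$. It suffices to fix a chart and count the bad steps with $Z_k\in B$.

\emph{The test function.} Let $\omega(z)$ be the harmonic measure of $\Psi(\partial D\setminus K)\cap4B$ in $\Omega$. We may assume that this set is nonempty. Fix $z_*\in\Omega$, and let $H$ be analytic with $\re H=\omega$ and $H(z_*)>0$. For a small $\kappa>0$ define
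\[
q_0=\Big(\frac H{1+H}\Big)^\kappa,\qquad F_0(z)=\int_{z_*}^zq_0.
\]
Then $(\omega/2)^\kappa\le|q_0|\le1$ and $|\arg q_0|\le\kappa\pi/2<\pi/2-\theta_0$. The functions $F_0$ are Lipschitz on $\bar\Omega$, uniformly in $K$. As $|\partial D\setminus K|\to0$ we have $\omega(z_*)\to0$. Hence $q_0\to0$ locally uniformly in $\Omega$, and $F_0\to0$ uniformly on $\bar\Omega\cap4B$.

For $S\ge R$ put $F(z)=F_0(z+iS\sqrt h)$ and $q=F'$, and extend $F$ to a Lipschitz function on $\mathbb C$. At a bad step, the part of $\partial D$ within $\sqrt h$ of a boundary point nearest to $X_k$ misses $K$. So $\omega\ge c$ at a point at height $c\sqrt h$ above the image of that boundary point. A Harnack chain of length $C(1+\log S)$ then gives $\omega(Z_k+iS\sqrt h)\ge cS^{-C_1}$, where $C_1$ depends only on the chart. We choose $\kappa\le1/(2C_1)$ and obtain
\begin{equation}\label{qlow}
|q(Z_k)|\ge cS^{-1/2}\quad\text{at bad steps with }Z_k\in B.
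\end{equation}

\emph{One step.} Let $Z_k=z\in2B$ and $\delta=\sqrt h(Y_k+S)$. The function $F$ is Lipschitz everywhere, and analytic in a disc of radius $c\delta$ about $z$. Therefore, for all $u_1,u_2\in\mathbb C$,
\begin{equation}\label{taylor}
|F(z+u_1+u_2)-F(z+u_1)-q(z)u_2|\le C|u_2|(|u_1|+|u_2|)/\delta.
\end{equation}
By \eqref{step}, $Z_{k+1}-Z_k=u_1+u_2$ with
\[
u_1=\sqrt h\,(D\Psi\sigma)(X_k)w_k,\qquad u_2=\sqrt h\,D\Psi(X_k)l_k+O\big(h(1+|w_k|^2)\big).
\]
The conditional law of $u_1$ is rotation invariant. By the mean value property,
\[
|E_kF(z+u_1)-F(z)|\le CE_k[|u_1|;|u_1|\ge c\delta]\le C\sqrt h\,(Y_k+S)^{-2}.
\]
Let $e$ be the unit bisector of $\Gamma$. If the step stays in $4B$, the bound on $\arg q$ gives
\[
\re\big(\bar e\,q(z)\,D\Psi(X_k)l_k\big)\ge c|q(z)|\,\bar l_k.
\]
Let $0\le\psi\le1$ be smooth, equal to $1$ on $B$ and supported in $\frac32B$, and put $u=\psi\re(\bar eF)$. By \eqref{push}, $E_k\Delta_k\psi=O(h+\sqrt h(1+Y_k)^{-2})$. By \eqref{taylor}, $E_k|\Delta_k\psi\,\Delta_kF|\le Ch(|q(z)|+S^{-1})$. Steps longer than half the radius of $B$ contribute $O(h^2)$. Writing $\|F_0\|$ for the supremum over $\bar\Omega\cap4B$, we conclude that
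\begin{align*}
E_k\Delta_ku\ge{}&c\sqrt h\,\psi(z)|q(z)|E_k\bar l_k-C\sqrt h(Y_k+S)^{-2}-Ch|q(z)|-Ch^2\\
&-C(S^{-1}+\|F_0\|)\big(h+\sqrt h(1+Y_k)^{-2}\big).
\end{align*}
If $Z_k\notin2B$, then $E_k\Delta_ku=O(h^2)$.

\emph{Summation.} For each $r>0$ and large $n$, Lemma \ref{layer} gives
\[
hE\sum_k|q(Z_k)|1_{2B}(Z_k)\le Cr+T\sup\{|q_0(z)|:z\in\Omega\cap4B,\ \dist(z,\partial\Omega)\ge cr\}.
\]
Summing over $k$ and using \eqref{tail}, we find a function $\epsilon$ with $\epsilon(0+)=0$ such that
\[
\limsup_n\sqrt h\,E\sum_k\psi(Z_k)|q(Z_k)|E_k\bar l_k\le C/S+\epsilon(|\partial D\setminus K|).
\]
If $Y_k\le R$ and $n$ is large, \eqref{step} and the exterior cone give $E_k\bar l_k\ge c_R>0$. By \eqref{qlow}, the quantity to be estimated is thus at most $C_R(S^{-1/2}+S^{1/2}\epsilon(|\partial D\setminus K|))$. As $S\ge R$ is arbitrary, the lemma follows.
\end{proof}

The next lemma is the form in which we use this estimate.

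\begin{lemma}\label{sum}
Let $\xi_k$ be $\mathcal F_{t_{k+1}}$-measurable, with $E_k(|\xi_k|+\xi_k^2)\le C_0(1+Y_k)^{-2}$. Suppose that, for large $n$, $E_k\xi_k\le\eps(1+Y_k)^{-2}$ at all good steps. Then
\[
\limsup_nE\max_{0\le j\le T/h}\sqrt h\sum_{k<j}\xi_k\le C\eps+C_0\big(C/R+\epsilon_R(|\partial D\setminus K|)\big).
\]
Moreover, every limit point of $(X^n,L^n)$ satisfies (iii) of Definition \ref{sol}.
\end{lemma}

\begin{proof}
By \eqref{tail}, the martingale $\sqrt h\sum(\xi_k-E_k\xi_k)$ has variance $O(\sqrt h)$. Split the sum of the $(E_k\xi_k)^+$ into good steps, steps with $Y_k>R$, and bad steps. Then \eqref{tail} and Lemma \ref{bad} give the inequality.

Apply it to $\xi_k=\psi(X_k)\bar l_k$, where $0\le\psi\le1$ is continuous and vanishes near $K$. By lower semicontinuity, and letting $\psi\uparrow1_{K^c}$,
\[
E\int_0^T1_{K^c}(X)\,d|L|\le C\big(1/R+\epsilon_R(|\partial D\setminus K|)\big).
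\]
If $|A|=0$, take $K$ disjoint from $A$, let $|\partial D\setminus K|\to0$, and then let $R\to\infty$.
\end{proof}

\subsection{The direction of reflection}

Call a compact set $K\subset\partial D$ \emph{regular} if it lies in a compact set $K_1\subset\partial D$ on which $\nu,\alpha,\beta$ are defined and have continuous restrictions, and
\[
\sup_{z\in K}|B(z,r)\cap\partial D\setminus K_1|=o(r)\qquad(r\to0).
\]
By the theorems of Lusin, Lebesgue and Egorov, there are regular sets with $|\partial D\setminus K|$ arbitrarily small.

\begin{lemma}\label{blow}
Let $K$ be regular, $z_n\in K$ and $z_n\to z$. Consider any solutions of \eqref{ode} over one step, with $w_k=w$ fixed, $|X_k-z_n|=O(\sqrt h)$ and $Y_k\to y$. Put $v=\sigma(z)w$ and $\eta=-v\cdot\nu(z)$. Assume that either

(a) $-v\notin N(z)$, or

(b) $-v\in\inte N(z)$ and $\alpha(z)+\beta(z)\le\pi/2$.

\noindent Then $l_k\to(\eta-y)^+\rr(z,v)$ and $Y_{k+1}\to(y-\eta)^+$.
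\end{lemma}

\begin{proof}
Move $z_n$ to the origin, and divide lengths by $\sqrt h$ and times by $h$. By regularity the boundaries converge locally uniformly to the line $\nu(z)^\perp$, and the length of their part outside $K_1$ tends to zero locally. The rescaled paths $x^n$ on $[0,1]$ are uniformly Lipschitz, and their driving velocities $V^n$ tend uniformly to $v$. Let $x$ be a limit of the paths. It has velocity $v$ when it is off the line.

(a) By separation and the closed graph property, there is a vector $e$ with $e\cdot v>0$ and $e\cdot N(z')\subset[0,\infty)$ for all $z'$ near $z$. So $e\cdot\dot x^n\ge c$. Thus $x^n$ is injective with speed at least $c$, and the time it spends on the boundary outside $K_1$ tends to zero. At almost every time spent in $K_1$, (F1) and orthogonality show that the reaction is a nonnegative multiple of the normal, which is $\nu(z)+o(1)$. Hence $x$ solves the Skorokhod problem with normal reflection in the half-plane. Its total reaction is $(\eta-y)^+\nu(z)$.

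(b) Since $N(z)$ has opening at most $\pi/2$, we have $V^n\cdot\nu(z')\le-c$ for a.e.\ $z'$ near $z$. So the height $x_2-f(x_1)$ decreases at rate at least $c$ whenever it is positive. If $y<\eta$, then $x^n$ reaches the boundary at a time tending to $y/\eta$ and stays on it. There its velocity is $0$ or $(V^n\cdot\tau)\tau$.

If $z'\in K_1$ is close to $z$, then $-v\in\inte N(z')$ with a uniform margin. The two edges of $N(z')$ are essential limits of normals. So every arc about $z'$ contains a set of positive length where $v\cdot\tau<-c$, and another where $v\cdot\tau>c$. By (F2), the path cannot cross such an arc in either direction. The gaps of $K_1$ have length $o(1)$, so $x$ is at rest after time $y/\eta$. The total reaction is $-(1-y/\eta)^+v$, as claimed.
\end{proof}

Let $\Theta$ be the compact set of all $\vartheta=(z,\nu,\alpha,\beta)$ with $z\in\partial D$, $|\nu|=1$, $\alpha,\beta\ge0$ and $\alpha+\beta\le\pi/2$. Using \eqref{cone} as a definition, we regard $s,\eta,\rr,\gamma_*$ as functions of $\vartheta$. Fix a sign, put $g=\pm i\gamma_*/|\gamma_*|$, and define
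\[
H(\vartheta,y)=g(\vartheta)\cdot E[(\eta-y)^+\rr],\qquad Q\chi(\vartheta,y)=E\chi(\vartheta,(y-\eta)^+).
\]
Since $v$ has a density, $g$ and $H$ are continuous. The function $H$ has Gaussian decay in $y$, and \eqref{gamma} gives
\begin{equation}\label{centre}
\int H(\vartheta,sy)\,\Pi(dy)=0.
\end{equation}

\begin{lemma}\label{corr}
For every $\eps>0$ there is $\chi\in C_c(\Theta\times[0,\infty))$ with $H+Q\chi-\chi\le\eps(1+y)^{-2}$.
\end{lemma}

\begin{proof}
Work in the Banach space of functions $u$ with $(1+y)^2u\in C_0(\Theta\times[0,\infty))$. If the assertion fails, the affine space $H+(Q-I)C_c$ misses the open convex set $\{u:\sup(1+y)^2u<\eps\}$. That set contains all $u\le0$. So separation yields a positive Radon measure $\mu$ with $\mu Q=\mu$ and $\mu(H)>0$. In the variable $y/s$, each measure $\mu(A\times\cdot)$ is invariant for the standard chain, and hence is a multiple of $\Pi$. Then \eqref{centre} gives $\mu(H)=0$, a contradiction.
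\end{proof}

\begin{proposition}\label{ident}
Under (A), every limit point of $(X^n,L^n,W)$ solves $(E_{\gamma_*})$.
\end{proposition}

\begin{proof}
Only (iv) remains. Choose in turn $\eps$, the function $\chi$, the number $R$, and a regular set $K$ on which $\alpha+\beta\le\pi/2$. Through the map $z\mapsto\vartheta(z)$, the functions $g$ and $\chi$ become continuous functions on $K$ and $K\times[0,\infty)$. Extend them continuously to $g_K$ on $\bar D$ and $\chi_K$ on $\bar D\times[0,\infty)$, keeping their bounds and the bound on the support in $y$. Put
\[
\xi_k=g_K(X_k)\cdot l_k+\chi_K(X_{k+1},Y_{k+1})-\chi_K(X_k,Y_k).
\]
The first hypothesis of Lemma \ref{sum} holds with a constant $C_0$ which depends on $\chi$, but not on $K$ or $R$.

Take any sequence of good steps and values of the past, with $n\to\infty$, $X_k\to z\in K$ and $Y_k\to y$. Lemma \ref{blow} applies to almost every $w$. By dominated convergence,
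\[
E_k\xi_k\to(H+Q\chi-\chi)(\vartheta(z),y).
\]
By compactness, $E_k\xi_k\le2\eps(1+Y_k)^{-2}$ at all good steps once $n$ is large. The terms with $\chi_K$ telescope, so Lemma \ref{sum} and Fatou's lemma give
\[
E\sup_{t\le T}\int_0^tg_K(X)\cdot dL\le C\eps+C_0\big(C/R+\epsilon_R(|\partial D\setminus K|)\big).
\]
Let $|\partial D\setminus K|\to0$, using (iii) to replace $g_K$ by $g$. Then let $R\to\infty$ and $\eps\to0$. As the sign of $g$ was arbitrary, $g(X)\cdot dL=0$. So $dL$ is parallel to $\gamma_*(X)$. Both lie in $N(X)$, and therefore they have the same direction.
\end{proof}

\subsection{Uniqueness for the limit equation}

The components of $\Psi$ solve $\operatorname{div}(a\nabla\Psi_j/\sqrt{\det a})=0$. So for a solution of $(E_\gamma)$, It\^o's formula for $Z=\Psi(X)$ reads
\begin{equation}\label{Z}
dZ=(D\Psi\sigma)(X)\,d\widetilde W+dJ,\qquad d\widetilde W=dW+\lambda(X)\,dt,\qquad dJ=D\Psi(X)\,dL,
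\end{equation}
where
\[
\lambda=\sigma^*a^{-1}\Big(\hat b-\tfrac12\sqrt{\det a}\,\operatorname{div}\big(a/\sqrt{\det a}\big)\Big)
\]
is bounded and Lipschitz. Let $\widetilde P$ be the Girsanov measure under which $\widetilde W$ is a Brownian motion on $[0,T]$. Under $\widetilde P$, the process $Z-J$ is a conformal martingale.

\begin{lemma}\label{conf}
Fix a reflection field $\gamma$ and a chart. There are a continuous injective function $F$ on $\bar\Omega$, analytic in $\Omega$, and a Lipschitz function $\tilde f$ on $\R$, with the following properties.

(a) The derivative $q=F'$ satisfies $i/q\in\Gamma$.

(b) $\im F\ge\tilde f(\re F)$ on $\bar\Omega$, with equality on $\partial\Omega$.

(c) For every solution of $(E_\gamma)$, possibly stopped, and until $Z$ leaves $B$,
\[
F(Z(t))=F(Z(0))+\int_0^tq(Z)\,(D\Psi\sigma)(X)\,d\widetilde W+i\ell(t),
\]
where $\ell$ is continuous and nondecreasing, and $d\ell$ is equivalent to $d|L|$.
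\end{lemma}

\begin{proof}
Define $\gamma'$ on $\partial\Omega$ by $\gamma'(\Psi(z))=D\Psi(z)\gamma(z)$ in $4B$, and $\gamma'=i$ elsewhere. Then $\gamma'\in\Gamma$, and we take $\arg\gamma'\in(-\pi/2,3\pi/2)$. Let $q$ be a zero-free analytic function whose argument is the bounded harmonic function with boundary values $\pi/2-\arg\gamma'$, and let $F'=q$. This gives (a). As $q$ takes values in a sector, it has finite nonzero nontangential limits a.e., and $q\gamma'\in i(0,\infty)$ a.e.

Let $\psi$ map the upper half-plane conformally onto $\Omega$, fixing $\infty$. Then $\arg\psi'$ is bounded and harmonic, with boundary values $\arg\tau'\in(-\pi/2,\pi/2)$, where $\tau'$ is the tangent of $\partial\Omega$ \cite[Theorem 1.1]{K}. The difference $\arg\gamma'-\arg\tau'$ lies in $(-\pi,2\pi)$. Since $\gamma'$ points uniformly inward, it lies in a compact subinterval of $(0,\pi)$. Hence $G=F\circ\psi$ satisfies $|\arg G'|\le\theta_1$ for some $\theta_1\in(0,\pi/2)$.

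By the Schwarz--Pick lemma, $|G'(w)|\le C(\im w)^{-2\theta_1/\pi}$ on bounded sets. So $G$ is locally H\"older continuous on the closed half-plane. Its difference quotients are averages of $G'$, or limits of them, and lie in the sector $|\arg|\le\theta_1$. They do not vanish: for two real points, a zero quotient would make $G$ constant on the interval between them. So $F$ is injective. The sector condition also gives (b), with
\[
\tilde f(x)=\sup_{t\in\R}\big(\im G(t)-\tan\theta_1\,|x-\re G(t)|\big).
\]

For (c), choose a unit number $e$ with $|\arg(eq)|\le\theta_0$, and put $q_\eps=q/(1+\eps eq)$. Then
\[
|q_\eps|\le\min(|q|,1/\eps),\qquad\im(q_\eps\gamma')\ge\cos\theta_0\,|q_\eps\gamma'|\quad\text{a.e.}
\]
By the bound on $G'$, suitable primitives $F_\eps$ of $q_\eps$ converge to $F$ uniformly on $\bar\Omega\cap\bar B$. Apply It\^o's formula under $\widetilde P$ to $F_\eps(Z+i\delta)$, and let $\delta\downarrow0$. Conditions (ii) and (iii) and bounded convergence give
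\[
dF_\eps(Z)=q_\eps(Z)(D\Psi\sigma)(X)\,d\widetilde W+q_\eps(Z)\,dJ.
\]
Taking imaginary parts shows that $\widetilde E\int|q_\eps(Z)|\,d|J|\le C$, up to the exit time. So $\ell=\int|q(Z)|\,d|J|$ is finite, and $\int q_\eps(Z)\,dJ\to i\ell$ uniformly. The martingale terms therefore converge uniformly, so their brackets are bounded in probability. By Fatou's lemma $\int|q(Z)|^2dt<\infty$, and (c) follows by dominated convergence.
\end{proof}

\begin{proposition}\label{law}
For every reflection field $\gamma$, uniqueness in law holds for $(E_\gamma)$. Every solution satisfies $E\int_0^\infty1_A(X)\,d|L|>0$ whenever $|A|>0$.
\end{proposition}

\begin{proof}
Work in a chart, under $\widetilde P$. The first two terms on the right in Lemma \ref{conf}(c) equal $\mathsf B(c(t))$, where $\mathsf B$ is a planar Brownian motion started at $F(Z(0))$ and $c(t)=\int_0^t|q(Z)|^2\rho(X)^2ds$. By (ii), $c$ is strictly increasing. Lemma \ref{conf}(b) and Skorokhod's lemma give
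\begin{equation}\label{vert}
F(Z(c^{-1}(s)))=\mathsf B(s)+i\sup_{u\le s}\big(\tilde f(\re\mathsf B(u))-\im\mathsf B(u)\big)^+.
\end{equation}
Since $F$ is injective, $\mathsf B$ determines $Z\circ c^{-1}$. It then determines $c^{-1}$, which is the integral of $1_\Omega|q|^{-2}\rho^{-2}$ along that path. So the $\widetilde P$-law of $X$, stopped on leaving the chart, is unique. The density $dP/d\widetilde P$ up to that time is a fixed functional of $X$ and $\int\sigma(X)dW$, and hence of $(X,L)$. So the stopped $P$-law is unique too.

Cover $\bar D$ by finitely many charts and interior discs. There is $\delta>0$ such that, from every starting point, the law is unique until $X$ has moved a distance $\delta$. The proof uses (iii) for only one null set per chart, so it applies to regular conditional laws at stopping times. Iteration gives uniqueness in law.

For the last assertion, centre a chart at a density point $z_0$ of $A$. By (ii) and ellipticity, $X$ reaches every open subset of $D$ with positive probability, so we may start it close to $z_0$. By the F.~and M.~Riesz theorem, $F\circ\Psi$ maps the part of $A$ near $z_0$ to a subset $A'$ of positive length of the graph of $\tilde f$. By the same theorem, for each small $l>0$, with positive probability $\mathsf B+il$ first hits this graph in $A'$, without leaving a small neighbourhood of $F(\Psi(z_0))$. On this event \eqref{vert} shows that $X\in A$ at the moment when $\ell$ reaches $l$, and that $Z$ has not left $B$. Integrate over $l$ and take $T$ large.
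\end{proof}

\begin{proposition}\label{path}
If $D$ has constant less than $1$, pathwise uniqueness holds for $(E_{\gamma_*})$.
\end{proposition}

\begin{proof}
Let $(X,L)$ and $(X',L')$ be solutions with the same $W$. By restarting at the first time they differ, it suffices to show that they agree for a positive time when they start from the same point of a small chart with $M<1$. Fix $1<M_1<M_2<1/M$.

\emph{Step 1: the solutions are ordered.} The difference $\Delta=X-X'$ satisfies $d\Delta=d\mathcal R\,\Delta+dL-dL'$, where $\mathcal R$ is a matrix-valued It\^o process with bounded coefficients. Let $d\mathcal E=d\mathcal R\,\mathcal E$ with $\mathcal E(0)=I$. Then
\[
\Delta=\mathcal E\Xi,\qquad\Xi=\int\mathcal E^{-1}(dL-dL').
\]
Stop when either solution leaves the chart, or when $|\mathcal E-I|$ reaches a small constant. Until then,
\[
\mathcal E^{-1}C(1/M)\subset C(1),\qquad\mathcal E\inte C(1)\subset\inte C(M).
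\]
Suppose that $\Xi\in\inte C(1)$ on an interval $(s,t]$. There $X\in X'+\inte C(M)$, so $X\in D$ and $dL=0$. Hence $\Xi(s)=\Xi(t)+\int_s^t\mathcal E^{-1}dL'\in\inte C(1)$. As $\Xi(0)=0$, it follows that $\Xi$ never enters $\inte C(1)$. By symmetry, $|\Xi_2|\le|\Xi_1|$.

Let $\iota=1_{\{\Xi_1>0\}}$. The process $\Xi$ has bounded variation and vanishes whenever $\Xi_1$ does. So $d(\iota\Xi)=\iota\,d\Xi$, and therefore $d(\iota\Delta)=\iota\,d\Delta$. Thus
\[
X^+=\iota X+(1-\iota)X',\qquad X^-=\iota X'+(1-\iota)X
\]
are again solutions. Put $Z^\pm=\Psi(X^\pm)$. As the chart and $\mathcal E-I$ are small, $A_0^{-1}(Z^+-Z^-)$ lies in $\{|x_2|\le M_1x_1\}$.

\emph{Step 2: $\re F$ is increasing for this order.} Let $r=|Z^+-Z^-|>0$. Join $Z^-$ to $Z^+$ by a segment of direction $A_0(1,M_2)$ followed by one of direction $A_0(1,-M_2)$. Both have length comparable to $r$, and they lie in $\Omega$ except possibly for $Z^\pm$. Since $i/q\in\Gamma$ and $MM_2<1$, we have $\re(q\,dz)\ge c|q||dz|$ along them.

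The second half of the first segment is at bounded hyperbolic distance from $Z^-+re_*$ in the sector $Z^-+\inte\Gamma^*$, where $e_*$ is the unit bisector of $\Gamma^*$. By the Schwarz--Pick lemma,
\[
V:=\re F(Z^+)-\re F(Z^-)\ge cr\,|q(Z^-+re_*)|>0.
\]
If $Z^-\in\Omega$, write $Z^-=z_b+te_*$ with $z_b\in\partial\Omega$; then $t\ge c\,d(X^-)$. The function $q$ maps the sector $z_b+\inte\Gamma^*$, of opening $2\theta_*$, into a sector of opening $2\theta_0$. Since $M<1$, we have $\kappa:=\theta_0/\theta_*<1$. The Schwarz--Pick lemma gives $|q(Z^-+re_*)|\ge(t/(t+r))^\kappa|q(Z^-)|$. Hence
\begin{equation}\label{gron}
r\,|q(Z^-)|\le C\,d(X^-)^{-\kappa}\,V.
\end{equation}

\emph{Step 3: conclusion.} Apply Lemma \ref{conf}(c) to $X^+$ and $X^-$, and work under the Girsanov measure of $X^+$. Then $V$ is a local martingale plus a drift whose density is bounded by
\[
C|q(Z^-)|\,|\lambda(X^+)-\lambda(X^-)|\le C\,d(X^-)^{-\kappa}V,
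\]
by \eqref{gron}. By Propositions \ref{ident} and \ref{law}, both $X$ and $X'$ satisfy \eqref{occ}. Hence $\int_0^t d(X^-)^{-\kappa}ds<\infty$ a.s. So $V\exp(-C\int d(X^-)^{-\kappa}ds)$ is a nonnegative local supermartingale starting at $0$. It vanishes, and Step 2 gives $X=X'$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Lemma \ref{tight} and Propositions \ref{ident} and \ref{law}.

For (b), take a limit point of $(X^n,L^n,X^{n'},L^{n'},W)$ along any two subsequences. It consists of two solutions driven by one Brownian motion in their joint filtration. They coincide by Proposition \ref{path}. As in \cite[Lemma 1.1]{GK}, $(X^n,L^n)$ is therefore Cauchy in probability, and its limit is a strong solution. Since $D$ is bounded, $X^n$ converges in every $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If (a) holds, then (A) holds and $\gamma_*=\nu$ a.e., so Theorem \ref{main} gives (b).

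Suppose that (a) fails. Then $N(z)$ has interior points for $z$ in a set of positive length. By a countable decomposition, there are a unit vector $v_0$, a number $\eps_0\in(0,1)$, a compact set $K_0$ with $|K_0|>0$, and a choice of sign $\tilde\tau=\pm\tau$, such that
\[
B(v_0,\eps_0)\subset N(z),\qquad v_0\cdot\nu(z)\ge2\eps_0,\qquad v_0\cdot\tilde\tau(z)\ge2\eps_0\qquad(z\in K_0).
\]
Take $m=2$, $b=0$ and $\sigma w=w^1v_0+\delta w^2iv_0$, with $\delta\in(0,\eps_0)$ to be chosen. On each step, follow any solution until the first time at which $-\sigma w_k\in N(X^n)$, and then rest until the step ends. This defines a Wong--Zakai approximation.

Let $K$ be a regular set on which $1_{K_0}$ is continuous. Consider steps as in Lemma \ref{blow}, with $z\in K\cap K_0$. For almost every $w$, one of three cases occurs.

\emph{Case 1: $\delta|w^2|<-\eps_0w^1$.} Then $-v\in\inte N(z)$ and $\eta\ge\eps_0|w^1|$. For large $n$ the rescaled path $x^n$ stops as soon as it touches $K_1$. Before it stops it is injective, because $v\cdot\dot x^n=|\dot x^n|^2>0$. So the length it travels on the boundary tends to zero. The limit path thus moves only in the direction $v$, and stops at the boundary line. Hence $l_k\to l=-(1-y/\eta)^+v$, and
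\[
\tilde\tau(z)\cdot l\ge\tfrac12\eps_0|l|,\qquad|l|\ge(\eps_0|w^1|-y)^+.
\]

\emph{Case 2: $\delta|w^2|<\eps_0w^1$.} Then $v\in N(z)$, so $-v\notin N(z)$, and $\eta<0$. By Lemma \ref{blow}(a), $l_k\to0$.

\emph{Case 3: $\delta|w^2|>\eps_0|w^1|$.} Then $|v|\le C\delta|w^2|$ and $\limsup|l_k|\le|v|1_{\{|v|\ge y\}}$.

Put $c_0=\eps_0/4$. The three cases give
\[
\limsup E_k\big(c_0|l_k|-\tilde\tau(z)\cdot l_k\big)\le-ce^{-Cy^2}+C\delta e^{-cy^2/\delta^2},
\]
with constants depending only on $\eps_0$. Fix $\delta$ so small that the right side is negative for all $y\ge0$.

Let $g_K$ be continuous, with $|g_K|\le1$ and $g_K=\tilde\tau1_{K_0}$ on $K$. Lemma \ref{sum} applies, for every $\eps>0$, to
\[
\xi_k=c_0|g_K(X_k)||l_k|-g_K(X_k)\cdot l_k.
\]
Pass to the limit as in Proposition \ref{ident}, using lower semicontinuity of the variation. Every limit point satisfies, for every $T$,
\[
\int_0^T1_{K_0}(X)\,\tilde\tau(X)\cdot dL\ge c_0\int_0^T1_{K_0}(X)\,d|L|\quad\text{a.s.}
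\]
If $X$ had the law of a solution of \eqref{sde}, the left side would vanish. By Proposition \ref{law}, the right side would be positive with positive probability for large $T$. So (b) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Reflected Brownian motion solves $(E_\nu)$ by \cite{BH}. The law of $X$ determines that of $(X,L)$. So by Proposition \ref{law}, the solutions of $(E_{\gamma_*})$ and $(E_\nu)$ have the same law if and only if $\gamma_*=\nu$ a.e. By \eqref{Phi}, this means $\alpha=\beta$ a.e.

The $M$-Lipschitz functions on $[0,1]$ form a complete space for the uniform metric, in which zigzags with slopes $\pm M$ are dense. The functional $\int|f'|$ is lower semicontinuous, so the sets $\{\int|f'|>M-1/j\}$ are open and dense. So is the set of functions that are not monotone on a given rational interval. Hence a generic $f$ has $|f'|=M$ a.e., and each sign occurs on a set of positive measure in every interval. At almost every point of its graph, $\{\alpha,\beta\}=\{0,2\arctan M\}$, and so
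\[
|\gamma_*\cdot\tau|=\Phi(2\arctan M)>0.
\]
Extend such a graph by two horizontal segments and close it by a smooth arc. The resulting domain has constant $M$, and Theorem \ref{main}(b) applies to it.
\end{proof}

\end{document}
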